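\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\def\La{\Lambda}\def\Ga{\Gamma}\def\Th{\Theta}
\def\bbZ{\mathbb Z}\def\bbS{\mathbb S}
\def\calC{\mathcal C}\def\calD{\mathcal D}\def\calO{\mathcal O}
\def\scrC{\mathscr C}\def\Db{\mathcal D^{\mathrm b}}
\def\ox{\otimes}\def\Lox{\otimes^{\mathbf L}}\def\hox{\mathbin{\widehat\otimes}}
\def\fd{\mathrm{fd}}\def\pp{\mathbf p}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}\DeclareMathOperator{\per}{per}
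\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\begin{document}
\title[Cluster equivalence without Hom-finiteness]{Cluster equivalence and graded derived equivalence without Hom-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that two finite-dimensional algebras of global dimension at most two, over any field, are cluster equivalent if and only if they admit $\bbZ$-gradings and a graded derived equivalence which carries the internal shift $(1)$ to $\bbS_2^{-1}(-1)$. The algebras need not be $\tau_2$-finite, so their cluster categories may have infinite-dimensional morphism spaces. We obtain a similar characterization for $d$-cluster categories, $d\ge3$. The proof rests on a gradability theorem for Hom-infinite cluster categories and on a comparison of gradings of maximal rank.
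\end{abstract}
\subjclass[2020]{16E35, 16G20, 18G80}
\maketitle
\tableofcontents

\section{Introduction}
Algebras which are not derived equivalent can have the same generalized cluster category. Amiot and Oppermann \cite{AO} proposed to explain this by equivalences between derived categories of graded modules. We show that such an equivalence always exists, whether or not the cluster categories are Hom-finite.

Fix a field $k$ and an integer $d\ge2$. Modules are right modules and functors are $k$-linear. Let $\La$ be a finite-dimensional algebra of global dimension at most $d$. Write $D=\Hom_k(-,k)$, $\bbS=-\Lox_\La D\La$ and $\bbS_d=\bbS[-d]$. With $B_\La=\La\oplus D\La[-d-1]$ the trivial extension dg algebra, the \emph{generalized $d$-cluster category} is
\[
 \calC_\La=\thick_{\calD B_\La}(\La)/\per B_\La .
\]
For $d=2$ this is the definition of \cite[Section 4.1]{Amiot} and \cite[Definition 2.11]{Pan}. The category is Hom-finite exactly when $\La$ is \emph{$\tau_d$-finite}, that is, $H^0(\bbS_d^{-n}\La)=0$ for $n\gg0$. In general it is the cluster category of a complete Calabi--Yau dg algebra (Lemma~\ref{lem:koszul}), as are the Hom-infinite categories of Plamondon \cite{Pla}.

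For $\tau_2$-finite cluster equivalent algebras, a graded derived equivalence was constructed in \cite[Theorem 8.7]{AO} under a compatibility hypothesis. Pan \cite[Theorem 1.1]{Pan} removed that hypothesis for $\tau_2$-finite algebras over $\mathbb C$, and observed that a graded derived equivalence alone does not imply cluster equivalence. The next theorem removes the finiteness assumption and identifies the condition which gives a converse.

\begin{thm}\label{thm:main}
Let $\La_1$ and $\La_2$ be finite-dimensional $k$-algebras of global dimension at most $d$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\calC_{\La_1}$ and $\calC_{\La_2}$ are triangle equivalent.
\item Their canonical dg enhancements are quasi-equivalent.
\item There are $\bbZ$-gradings on $\La_1$ and $\La_2$ and a triangle equivalence
\[
 F:\Db(\gr\La_2)\xrightarrow{\ \sim\ }\Db(\gr\La_1),\qquad
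 F\circ(1)\cong\bbS_d^{-1}(-1)\circ F,
\]
such that, for some constant $c$,
\begin{equation}\tag{P}\label{eq:P}
 H^*(\bbS_d^{-n}\La_2)_m=0\qquad(n\ge0,\ m<-n-c).
\end{equation}
\end{enumerate}
For $d=2$, condition \eqref{eq:P} can be omitted from \textup{(c)}. For any $d$, it can be omitted if $\La_2$ is quasi-hereditary or $\tau_d$-finite.
\end{thm}

\begin{exm}
Let $\La_1$ and $\La_2$ be the endomorphism algebras of $\bigoplus_{i=0}^4\calO(i)$ on the weighted projective stacks $\mathbb P(1,1,3)$ and $\mathbb P(2,2,1)$. They have global dimension two and are not $\tau_2$-finite. Their complete Calabi--Yau algebras are the covering algebras of $k[[x,y,z]]$ for the corresponding $\bbZ/5$-gradings. Since $2\cdot(1,1,3)\equiv(2,2,1)$ modulo $5$, they are cluster equivalent. They are not derived equivalent, because $\bbS$ has an eigenvalue of order three on $K_0$ only in the first case.
\end{exm}

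The gradings in Theorem~\ref{thm:main} come from a finer statement. Let $\La$ be basic and connected. Call a grading of $\La$ by a free abelian group \emph{essential} if its support generates the group and $\La_0$ is connected. Let $r(\La)\le\dim\La$ be the largest rank of such a group.

\begin{thm}\label{thm:rank}
Suppose that $\La_1,\La_2$ are basic and connected and satisfy \textup{(a)}. Then $r(\La_1)=r(\La_2)$. For every essential $G_1$-grading of $\La_1$ of this rank, there is an essential $G_2$-grading of $\La_2$ of the same rank with
$\Db(\gr^{G_2}\La_2)\simeq\Db(\gr^{G_1}\La_1)$.
In particular, the two algebras are derived equivalent if $r(\La_1)=0$.
\end{thm}

The proof in \cite{Pan} uses two-term silting lifts of cluster-tilting objects and a Mather--Yau theorem for finite-dimensional Jacobian algebras. Neither applies here. We first prove that the image of the canonical object of $\calC_{\La_2}$ comes from $\Db(\La_1)$ (Theorem~\ref{thm:lift}). Gradability of rigid objects is known for $\tau_2$-finite algebras \cite[Section 5]{AOImage} and for Cohen--Macaulay modules \cite{KMV}. In our setting rigidity only gives a formal trivialization of the orbit under the grading torus, possibly with poles of unbounded order, and the main work is to bound them. We then transfer gradings by conjugating tori, an idea used in \cite{Rouquier} and \cite{Pan}, and compare ranks in both directions. The converse adapts the recognition of dg orbit algebras in \cite{HI}.

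The scope of the results is limited in three ways. In the Hom-infinite case $\calC_\La$ is a completion of Keller's triangulated hull \cite{KellerOrbit}, see \eqref{eq:laurent}, and we do not treat equivalences given only between the uncompleted hulls. We do not claim that $F$ induces a prescribed cluster equivalence. We do not know whether \eqref{eq:P} is always superfluous for $d\ge3$.

Section~\ref{sec:prelim} describes the dg model. Section~\ref{sec:lift} proves the gradability theorem, and Section~\ref{sec:transfer} transfers gradings. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:rank} and of (a)$\Rightarrow$(c). The remaining assertions are proved in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}
The conditions of Theorem~\ref{thm:main} are invariant under (graded) Morita equivalence. We therefore take $\La$ basic, with primitive orthogonal idempotents $e_j$ and simple modules $S_j$. We write $\pp Z$ for the minimal complex of projectives representing $Z\in\Db(\La)$. An object $Z$ is \emph{rigid} if $\Hom(Z,Z[1])=0$. For a dg algebra $A$, we write $\Hom^\bullet_A$ for Hom complexes, $\Ext^i_A$ for morphisms in $\calD A$, and $\calD_\fd A$ for the modules with finite-dimensional total cohomology.

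Grading groups are free abelian of finite rank, the $e_j$ have degree zero, and $M(g)_h=M_{g+h}$. We use the following standard facts; compare \cite{GG}. A finite-dimensional graded algebra has homogeneous radical. It is local if its degree-zero part is local, and its residue algebra then lies in degree zero. Hence an indecomposable object of $\Db(\gr\La)$ remains indecomposable in $\Db(\La)$, and is determined by its image up to an internal shift.

\subsection{The complete dg model}
Choose a bounded complex $\Th$ of finite-dimensional bimodules in degrees $\le0$, projective on each side, with $-\ox_\La\Th\simeq\bbS_d^{-1}$. One obtains it by truncating a projective bimodule resolution of $\RHom_\La(D\La,\La)[d]$. Write $\Th^n$ for its tensor powers over $\La$, and put
\[
 A=\prod_{m\ge0}\Th^m,\qquad I^n=\prod_{m\ge n}\Th^m=\Th^n\ox_\La A .
\]
Products, completions and power series are always formed in each cohomological degree separately. If $\La$ is graded, we choose $\Th$ graded, and the constructions of this subsection respect the grading. The next lemma is essentially contained in \cite[Section 4]{Amiot}.

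\begin{lem}\label{lem:koszul}
We have $\calD_\fd A\subseteq\per A$ and $\calC_\La\simeq\per A/\calD_\fd A$, compatibly with the dg enhancements. For $N\in\calD_\fd A$ and $Q\in\per A$ there is a natural isomorphism $D\Ext^0_A(N,Q)\cong\Ext_A^{d+1}(Q,N)$.
\end{lem}
\begin{proof}
Put $U=\Hom_{\La^{\mathrm{op}}}(\Th,\La)\simeq D\La[-d]$ and $B=\La\oplus U[-1]\simeq B_\La$. The relative bar complex $\bigoplus_nU^n\ox_\La B$ is a homotopically projective resolution of $\La$ over $B$. The algebra $A=\Hom^\bullet_\La(\bigoplus_nU^n,\La)$ acts on it by contraction, and this identifies $A$ with $\RHom_B(\La,\La)$. Hence $\RHom(\La,-)$ is an equivalence $\thick(\La)\to\per A$.

Since $DB_\La\cong B_\La[d+1]$ as bimodules, the image of $Z\Lox_\La B_\La$ restricts to $\bbS Z[-d-1]$ over $\La$. The image of $\per B_\La$ is therefore the thick subcategory generated by the $S_j$. This is $\calD_\fd A$, because $A$ is nonpositive and $H^0I\subseteq\rad H^0A$. The same bimodule isomorphism gives the duality.
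\end{proof}

A \emph{cell module} is a dg module with a finite filtration whose factors are shifts of the $e_jA$. Every perfect module is isomorphic to one \cite[Proposition 2.8]{IY}. If $P$ is a cell module, then so is $PI^n$, and $P/PI^n$ is finite dimensional. Cell modules form a dg category $\scrC$ with
\[
 \scrC(P,Q)=\varinjlim_n\Hom^\bullet_A(PI^n,Q).
\]
We have $\varinjlim_n\Ext^*_A(PI^n,N)=0$ for simple $N$, since the transition maps vanish, and hence for all $N\in\calD_\fd A$. Thus $\scrC$ is the canonical enhancement of $\calC_\La$.

Let $W_n(P,Q)$ be the cone of $\Hom^\bullet_A(P,Q)\to\Hom^\bullet_A(PI^n,Q)$, and put $W(P,Q)=\varinjlim W_n(P,Q)$. By Lemma~\ref{lem:koszul},
\begin{equation}\label{eq:Wn}
 H^iW_n(P,Q)\cong D\Ext_A^{d-i}(Q,P/PI^n).
\end{equation}
This vanishes for $i\ll0$, uniformly in $n$. The space
$\Ext^i_A(Q,P)=\varprojlim\Ext^i_A(Q,P/PI^n)$
is linearly compact, so \emph{its dimension is either finite or uncountable}. Its continuous dual, denoted by $(-)^\vee$, has countable dimension. We obtain $H^iW(P,Q)=\Ext_A^{d-i}(Q,P)^\vee$ and a natural long exact sequence
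\begin{equation}\label{eq:les}
 \cdots\to\Ext^i_A(P,Q)\to\Ext^i_\calC(P,Q)\xrightarrow{\partial}\Ext_A^{d-i}(Q,P)^\vee\to\cdots.
\end{equation}
For $Y\in\Db(\La)$ put $\pi Y=\pp Y\ox_\La A$. Directly from the definition of $\scrC$,
\begin{equation}\label{eq:laurent}
 \Ext^i_\calC(\pi Y,\pi Y')=\bigcup_n\prod_{m\ge-n}\Hom_{\Db(\La)}(Y,\bbS_d^{-m}Y'[i]).
\end{equation}

\subsection{The canonical object}
Put $T_j=\pi(e_j\La)$ and $T=\bigoplus T_j$. By \eqref{eq:les}, $\End(T)=H^0A$, so the $T_j$ have local endomorphism rings. Moreover $\Ext_\calC^i(T,T)$ vanishes for $0<i<d$ and has countable dimension for $i\ge d$.

\begin{lem}\label{lem:angle}
For each $j$ there are triangles
\[
 Z_j^r\to V_j^r\to Z_j^{r-1}\to Z_j^r[1]\qquad(1\le r\le d+1)
\]
in $\calC_\La$, with $V_j^r\in\add T$, $Z_j^0=V_j^0=T_j\cong V_j^{d+1}$ and $Z_j^{d+1}=0$, having the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
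\item The map $\Hom(T,V_j^1)\to\rad\Hom(T,T_j)$ is a projective cover, and so is $\Hom(T,V_j^r)\to\Hom(T,Z_j^{r-1})$ for $r\ge2$.
\item The complex $V_j=\Hom(T,V_j^\bullet)$, with $V_j^r$ in degree $-r$, is homogeneous for the tensor grading of $H^0A$, and
\[
 V_j\ox_{H^0A}\La\cong\pp S_j\oplus\pp(\bbS_d^{-1}S_j)[1].
\]
\end{enumerate}
\end{lem}
\begin{proof}
Both $\pp S_j$ and $\pp(\bbS_d^{-1}S_j)$ lie in degrees $[-d,0]$. The first has $e_j\La$ in degree $0$. The second comes from the injective resolution of $S_j$ and has $e_j\La$ in degree $-d$. A homotopy equivalence $\pp(\bbS_d^{-1}S_j)\to\pp S_j\ox_\La\Th$ gives a cell module
\[
 \Cone\bigl(\pp(\bbS_d^{-1}S_j)\ox_\La A\to\pp S_j\ox_\La A\bigr)\simeq S_j,
\]
which is zero in $\calC_\La$. Filtering it by the degrees of its cells gives the triangles and (ii). For $r\ge2$, the object $Z^r_j[1]$ is an iterated extension of objects of $\add T[i]$ with $0<i<d$, so $\Hom(T,Z_j^r[1])=0$. Since $H^0V_j=S_j$ and the differential of $V_j$ is radical, (i) follows.
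\end{proof}

\subsection{Rigid complexes}
Put $\calO=k[[s]]$ and $K=k((s))$. If $\Delta$ is a finite-dimensional division algebra, then $\Delta\ox K=\Delta((s))$ is a division algebra. Hence $-\ox K$ preserves simple modules, global dimension and indecomposable complexes. Part (i) below is well known; compare \cite{HZS} and \cite[Section 3]{Pan}.

\begin{lem}\label{lem:rigid}
\textup{(i)} If $\La$ is $G$-graded, every rigid $Y\in\Db(\La)$ is gradable.

\textup{(ii)} Every rigid $Y'\in\Db(\La\ox K)$ has the form $Y\ox K$ with $Y\in\Db(\La)$.
\end{lem}
\begin{proof}
Let $R\to k$ be an augmented commutative noetherian algebra. Let $\mathbf Y$ be a bounded complex of finitely generated projective $\La\ox R$-modules with rigid fibre $Y$. After localizing at the augmentation ideal, $\Hom^\bullet_\La(Y,\mathbf Y)$ is homotopy equivalent to a minimal complex of free modules with no term in degree one. So $1_Y$ lifts to a chain map $Y\to\mathbf Y$. Thus $Y$ is a summand, in $\calD\La$, of every sufficiently large finite-dimensional $\La$-subcomplex of $\mathbf Y$.

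For (i), take $R=k[G]$ and the graded complex $\mathbf Y=Y\ox k[G]$, where $(y\ox g)a=ya\ox(g+h)$ for $a\in\La_h$. For (ii), write $Y'=Y_0\ox_{R_0}K$ for a finitely generated $k$-subalgebra $R_0\subset K$, and apply the argument over $K$ to $R=R_0\ox K$ and $\mathbf Y=Y_0\ox_kK$. In both cases the Krull--Schmidt theorem finishes the proof.
\end{proof}

\section{Gradability in Hom-infinite cluster categories}\label{sec:lift}
The hypotheses of the following theorem are preserved by triangle equivalences. They hold for $T$ by Lemma~\ref{lem:angle}.

\begin{thm}\label{thm:lift}
Let $X\in\calC_\La$ be a finite direct sum of objects $X_j$ with local endomorphism rings. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is rigid, and $\Ext_\calC^i(X,X)$ has countable dimension for $i\ge d$;
\item there is a triangle $Z\to X'\xrightarrow{f}X\to Z[1]$ in which $X'\in\add X$, the map $f$ is radical, and $Z$ is an iterated extension of objects of $\add X[i]$ with $i\ge0$.
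\end{enumerate}
Then $X_j\cong\pi Y_j$ for rigid objects $Y_j\in\Db(\La)$.
\end{thm}

\subsection{Base change and twisting}
For a commutative $k$-algebra $R$, put $A_R=\prod_m(\Th^m\ox R)$. Define $\scrC_R$ from $A_R$ as above, and put $\calC_R=H^0\scrC_R$. These constructions are functorial in $R$. For $t\in R^\times$, let $\sigma_t$ be the automorphism of $A_R$ which multiplies $\Th^m$ by $t^m$. Write $M^t$ for a module $M$ with its action twisted by $\sigma_t$. Twisting is an automorphism of $\scrC_R$.

Let $X$ satisfy (i), let $P$ be a cell module representing it, and put $J=\End(X)$. For $i\ge d$, the space $\Ext^i_A(P,P)$ has countable dimension by \eqref{eq:les}, and is therefore finite dimensional. Thus
\begin{equation}\label{eq:finite}
 \dim H^iW(P,P)<\infty\qquad(i\le0).
\end{equation}
It follows that every map $\Ext^0_A(PI^n,P)\to J$ has finite-dimensional kernel and cokernel. So this inductive system of linearly compact spaces is essentially constant, and $J$ is a pseudocompact algebra. The completed tensor product $-\hox R$ is exact on linearly compact spaces, whence
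\begin{equation}\label{eq:base}
 \End_{\calC_R}(X_R)=\varinjlim_n\bigl(\Ext^0_A(PI^n,P)\hox R\bigr)=J\hox R .
\end{equation}

From now on $t=1+s$. For $R=\calO$ or $\calO/s^n$, \emph{every morphism $X_R\to X_R^t$ lifting $1_X$ is invertible}. Indeed, substituting $t^{-1}$ for $t$ and twisting by $t$ gives a morphism in the opposite direction, and both composites are units by \eqref{eq:base}.

\subsection{Trivializing the orbit}
\begin{prp}\label{prp:orbit}
Under the hypotheses of Theorem~\ref{thm:lift}, we have $(X_j)_\calO\cong(X_j)_\calO^t$ in $\calC_\calO$ for every $j$.
\end{prp}
\begin{proof}
Put $N=\scrC_\calO(P_\calO,P^t_\calO)$, so that $N/sN=\scrC(P,P)$. It suffices to show that $H^0N\to J$ is surjective, since the diagonal entries of a lift of $1_X$ are then the required isomorphisms.

We use the following observation. Let $U$ be a complex of complete torsion-free $\calO$-modules. If $\dim H^i(U/sU)=r<\infty$, then $H^iU$ is generated by $r$ elements. This follows by successive approximation from the inclusion $H^iU/sH^iU\subseteq H^i(U/sU)$.

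\step1 Let $\widehat N$ be the $s$-adic completion of $N$, and put $C=\Cone(N\to\widehat N)$. Rigidity gives $H^1\widehat N=0$, so $H^0\widehat N\to J$ is surjective. In particular,
\begin{equation}\label{eq:formal}
 X_{\calO/s^n}\cong X^t_{\calO/s^n}\qquad(n\ge1).
\end{equation}
It remains to show that $H^0C=0$. Since $C$ is torsion-free and $C/sC$ is acyclic, $H^*C$ is a $K$-vector space.

Put $N_n=\Hom^\bullet_{A_\calO}(P_\calO I^n,P_\calO^t)$. Let $W_n$, $W$ and $\widehat W$ be the cones of the maps from $N_0$ to $N_n$, $N$ and $\widehat N$. Then $W=\varinjlim W_n$, and there are exact sequences
\begin{equation}\label{eq:WCW}
 H^i\widehat W\to H^iC\to H^{i+1}W.
\end{equation}
The observation applies to $W_n$ and $\widehat W$, whose reductions are $W_n(P,P)$ and $W(P,P)$. By \eqref{eq:Wn} we get $H^iC=0$ for $i\ll0$. By \eqref{eq:finite}, $H^i\widehat W$ is finitely generated over $\calO$ for $i\le0$.

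Suppose that $H^0C\ne0$, and let $i\le0$ be minimal with $L:=H^iC\ne0$. The image $L_0$ of $H^i\widehat W$ in $L$ is a free $\calO$-module of finite rank.

\step2 Let $\mathfrak b=Z^0\Hom^\bullet_A(P,PI)$. It acts on \eqref{eq:WCW} by precomposition. A product of $n$ elements of $\mathfrak b$ maps $P$ into $PI^n$, so it acts null-homotopically on $W_n$. Hence every element of $L/L_0$ is killed by a power of $\mathfrak b$. Also $\mathfrak b$ acts nilpotently on $L_0/sL_0$, which is a subquotient of $H^iW(P,P)$.

We claim that each $y\in\mathfrak b$ is nilpotent on $KL_0$. Write its characteristic polynomial as $z^e\chi(z)$ with $\chi(0)\ne0$. Then $\chi\in\calO[z]$ is congruent to a power of $z$ modulo $s$. Moreover $\chi$ is the characteristic polynomial of $y$ on $L[y^{-1}]=(KL_0)[y^{-1}]$.

Put $\calO'=k[s']/(s'^n)$ and $t'=1+s'$. Let $\theta$ be the continuous $\calO'$-automorphism of $R=\calO\ox\calO'$ with $\theta(t)=tt'$. Base change along $\theta$ is a semilinear isomorphism
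\[
 N\ox\calO'=\scrC_R(P_R,P_R^t)\longrightarrow\scrC_R(P_R,P_R^{tt'}).
\]
By \eqref{eq:formal}, $P_R^{tt'}\cong P_R^t$ in $\calC_R$. Composing, we obtain a $\theta$-semilinear homotopy equivalence of $N\ox\calO'$ with itself which commutes with $y$. It extends to the completion, since $\theta(s)-s$ is nilpotent. It therefore induces a $\theta$-semilinear automorphism of $L[y^{-1}]\ox\calO'$ commuting with $y$. Hence $\theta(\chi)=\chi$.

Setting $s=0$, we find that each coefficient $a(s)$ of $\chi$ satisfies $a(s')\equiv a(0)$ modulo $s'^n$. As $n$ is arbitrary, $\chi\in k[z]$. So $\chi$ is a power of $z$, that is, $\chi=1$. This proves the claim.

\step3 By Levitzki's theorem, a multiplicative semigroup of nilpotent matrices is nilpotent. Thus a power of $\mathfrak b$ kills $L_0$, and every element of $L$ is killed by a power of $\mathfrak b$. The image of $\mathfrak b$ in $J$ is closed and of finite codimension, so it contains an open ideal and hence a power of $\rad J$. Consequently some nonzero element of $L$ is killed by $\rad J$.

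Replacing the first argument $P$ of $N$ by a variable cell module $Q$ turns $C$ into a dg $\scrC$-module $C(Q)$. So $H^iC(-)$ is a cohomological functor on $\calC_\La$. For the triangle in (ii), minimality of $i$ gives $H^iC(Z[1])=0$. Thus $f^*:L\to H^iC(X')$ is injective. Since $f$ is radical, this is a contradiction.
\end{proof}

\subsection{Invariant lattices}
We now lift the isomorphism from the cluster category to the perfect derived category. In this subsection $X$ is one of the $X_j$, and $P$ represents $X_K$. We write $A$ for $A_K$, and dimensions are taken over $K$.

Let $\mathcal N$ be the localizing subcategory of $\calD A$ generated by $\calD_\fd A$. A \emph{lattice} of $M\in\calD A$ is a morphism $Q\to M$ with $Q$ perfect and with cone $M/Q$ in $\mathcal N$. Since $\calD_\fd A$ consists of compact objects, every morphism from a perfect module to $M/Q$ factors through some $N\in\calD_\fd A$ \cite{Neeman}. The homotopy pullback of $M\to M/Q\leftarrow N$ is again a lattice, which we call an \emph{enlargement} of $Q$. It is an extension of $N$ by $Q$. Thus every morphism from a perfect module to $M$ factors through an enlargement. Similarly, a class in $H^*Q$ which vanishes in $H^*M$ vanishes in an enlargement.

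Put $\mathsf H(M)=H^*(M\Lox_AA[[u]])$. The natural map $\mathsf H(M)\to(H^*M)[[u]]$ is bijective for perfect $M$. For any $M$, each element of $\mathsf H(M)$ comes from a perfect module mapping to $M$, as one sees from a semi-free resolution. An isomorphism $\phi:M\to M^t$ acts on $H^*M$, and it acts on $\mathsf H(M)$ by $\phi\ox\sigma_t$. Call $\phi$ \emph{regular} if $1-u\phi$ and $1-u\phi^{-1}$ are bijective on $\mathsf H(M)$. This is automatic for perfect $M$.

\begin{lem}\label{lem:regular}
Let $M=\scrC_K(A,P)$. Then $P\to M$ is a lattice with $H^i(M/P)=0$ for $i\ll0$, and there is a regular isomorphism $M\to M^t$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:Wn}. The modules $\Hom^\bullet_A(I^l,P)$ are perfect, so
$\mathsf H(M)=\varinjlim_l\bigl(\Ext^*_A(I^l,P)[[u]]\bigr)$.
Proposition~\ref{prp:orbit} gives an isomorphism $\phi:X_K\to X_K^t$, and hence one from $M$ to $M^t$.

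Put $R=K^\bbZ$ and $\mathbf t=(t^m)_{m\in\bbZ}$. Base change along $\calO\to R$, $t\mapsto\mathbf t$, gives $X_R\cong X_R^{\mathbf t}$. Since $J\hox-$ commutes with products, \eqref{eq:base} shows that the canonical map
\[
 \varinjlim_n\prod_m\Ext^0_A(PI^n,P^{t^m})=\Hom(X_R,X_R^{\mathbf t})\longrightarrow\prod_m\Hom(X_K,X_K^{t^m})
\]
is bijective. In other words, any family $f_m:X_K\to X_K^{t^m}$ can be represented on a single $PI^n$, and two such representations agree on a single $PI^{n'}$. Hence $\sum_{m\ge0}u^mf_{\pm m}$ is a well-defined operator on $\mathsf H(M)$. Taking $f_m=\phi^m$ gives inverses of $1-u\phi^{\pm1}$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $\phi:M\to M^t$ be regular. Suppose that $M$ has a lattice $Q$ such that $\tau_{>b}Q$ and $\tau_{<c}(M/Q)$ lie in $\calD_\fd A$ for some integers $b,c$. Then there are a morphism $M\to N$ with $N\in\mathcal N$ and perfect cone, and an isomorphism $N\to N^t$ compatible with $\phi$.
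\end{lem}
\begin{proof}
We use induction on $b$. Replace $Q$ by $\tau_{\le b}Q$. If $b<c$, take $N=\tau_{>b}M\cong\tau_{>b}(M/Q)$. This lies in $\mathcal N$, and $\tau_{\le b}M$ is perfect, being an extension of $\tau_{\le b}(M/Q)$ by $Q$.

In general, let $L_0$ be the image of $H^bQ$ in $H^bM$. It is a finitely generated $H^0A$-module. For any perfect $Q'\to M$, the image of $H^bQ'$ is finite dimensional modulo $L_0$. In particular, $\phi^{\pm1}L_0\subseteq L_0+U$ for a finite-dimensional subspace $U$. For $v\in U$, the element $(1-u\phi^{\pm1})^{-1}(v\ox1)$ of $\mathsf H(M)$ comes from a perfect module, and it maps to $\sum u^m\phi^{\pm m}v$. So the vectors $\phi^mv$, $m\in\bbZ$, span a finite-dimensional space modulo $L_0$. It follows that
\[
 L=\sum_{m\in\bbZ}\phi^mL_0\subseteq L_0+\sum_{m\in\bbZ}\phi^mU
\]
is a finitely generated $H^0A$-module with $\phi L=L$.

Choose $P'\in\add A$ and a projective cover $H^0P'\to L$. Then $\phi$ lifts to an isomorphism $P'\to P'^t$. Put $M'=\Cone(P'[-b]\to M)$, and complete the two isomorphisms to a morphism of triangles. The resulting isomorphism $M'\to M'^t$ is regular by the five lemma.

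Choose an enlargement $Q'$ of $Q$ through which $P'[-b]\to M$ factors. Enlarging further, we may assume that the finitely many generators of $H^bQ$ map into the image of $H^0P'$ in $H^bQ'$. Then $\Cone(P'[-b]\to Q')$ is a lattice of $M'$ with quotient $M/Q'$, and its cohomology in degrees $\ge b$ is finite dimensional. Induction gives a morphism $M'\to N$, and the composite $M\to N$ has the required properties.
\end{proof}

The next lemma extends the eigenspace argument of \cite[Theorem 4.2]{AOImage}.

\begin{lem}\label{lem:eigen}
If $Q\in\per A$ and $Q\cong Q^t$, then $Q\cong\pi Y'$ in $\calC_K$ for some $Y'\in\Db(\La\ox K)$.
\end{lem}
\begin{proof}
Take $Q$ to be a cell module and $\phi:Q\to Q^t$ a homotopy equivalence. It acts on the finite-dimensional complexes $Q/QI^n$. Passing to the limit gives a primary decomposition $Q=\prod_fQ_f$, indexed by the monic irreducible $f\in K[z]$. The component $Q_z$ is an acyclic dg submodule, because $\phi$ is a quasi-isomorphism on each $Q/QI^n$.

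The group $t^\bbZ$ acts freely on the remaining $f$ by rescaling their roots. Choose integers $m(f)$ with $m(t\cdot f)=m(f)+1$, and put $Q_m=\prod_{m(f)=m}Q_f$. On $QI^n/QI^{n+1}=(Q/QI)\ox_\La\Th^n$ the map $\phi$ acts as $t^n\phi\ox1$. So the associated graded complex of $Q_m$ is
\[
 \bigoplus_{n\ge0}(Q/QI)_{m-n}\ox_\La\Th^n .
\]
Therefore $Q_m$ is a bounded complex of finitely generated projective $\La\ox K$-modules, and it is zero for $m\ll0$. For $m\gg0$, all multiplication maps $Q_m\ox_\La\Th^n\to Q_{m+n}$ are bijective. For such $m$, the map $Q_m\ox_{\La\ox K}A\to Q/Q_z$ is injective with finite-dimensional cokernel. Take $Y'=Q_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $X$ be one of the $X_j$. By Lemmas~\ref{lem:regular} and~\ref{lem:lattice}, the module $M=\scrC_K(A,P)$ has a lattice $Q=\Cone(M\to N)[-1]$ with $Q\cong Q^t$. It maps to an enlargement of $P$ with cone in $\per A\cap\mathcal N=\calD_\fd A$. Hence $X_K\cong Q\cong\pi Y'$ by Lemma~\ref{lem:eigen}.

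It remains to descend to $k$. Over $k$, the spaces $\Ext^1_A(PI^n,P)$ are finite dimensional by \eqref{eq:les} and rigidity. So $\Ext^1(X_K,X_K)=\Ext^1(X,X)\ox K=0$. By \eqref{eq:laurent}, $Y'$ is rigid, and $Y'\cong Y\ox K$ with $Y$ rigid by Lemma~\ref{lem:rigid}. The ring $\End(X_K)=J\hox K$ is local with residue algebra $(J/\rad J)\ox K$. If all composites $X\to\pi Y\to X$ were radical, the same would hold over $K$ by continuity, contradicting $X_K\cong\pi Y'$. Thus $X$ is a summand of $\pi Y$. By \eqref{eq:laurent}, $\End(\pi Y)$ embeds in the local ring $\End(\pi Y')$, so $X\cong\pi Y$.
\end{proof}

\section{Transfer of gradings}\label{sec:transfer}
\subsection{The graded endomorphism algebra}\label{subsec:E}
Let $\La_1$ be $G_1$-graded, and put $\calD=\Db(\gr^{G_1}\La_1)$. The group $G=G_1\oplus\bbZ w$ acts on $\calD$ by $Z(g+mw)=\bbS_d^{-m}Z(g)$. Define $p:G\to\bbZ$ by $p(g+mw)=m$. For a bounded complex $Y=\bigoplus Y_j$ of finitely generated graded projectives, define a $G$-graded dg algebra $E$ by
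\[
 E_{g+mw}=\varinjlim_n\Hom^\bullet_{\gr\La_1}\bigl(Y\ox_{\La_1}\Th^n,\,Y\ox_{\La_1}\Th^{n+m}(g)\bigr).
\]
We denote the projection onto $Y_j$ by $e_j\in E$. By Serre duality,
\begin{equation}\label{eq:serre}
 H^iE_g=\Hom_\calD(Y,Y(g)[i])\cong DH^{d-i}E_{-g-w}\qquad(g\in G).
\end{equation}
Each $p$-component of $E$ has finite-dimensional total cohomology. Since $\bbS_d$ preserves complexes with cohomology in nonnegative degrees,
\begin{equation}\label{eq:deep}
 H^iE_{p<0}=0\qquad(i\ll0).
\end{equation}
For a $p$-graded complex $U$, put $\widehat U=\bigoplus_{p<0}U_p\oplus\prod_{p\ge0}U_p$. By \eqref{eq:laurent}, the natural map $\scrC(\pi Y,\pi Y)\to\widehat E$ is a quasi-isomorphism of dg algebras. If the $Y(g)$ generate $\calD$ as a thick subcategory, then varying the second $Y$ in the definition of $E$ gives an equivalence
\begin{equation}\label{eq:perE}
 \calD\simeq\per^GE,\qquad Y_j\mapsto e_jE,
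\end{equation}
which commutes with the shifts by $G$.

For the rest of this section, let $\La_1,\La_2$ be connected, and fix a triangle equivalence $\calC_{\La_2}\to\calC_{\La_1}$. Let $X=\bigoplus X_j$ be the image of the canonical object, and put $J=\End(X)\cong H^0A_2$, where $A_2$ is the complete dg algebra of $\La_2$. The $S_j$ now denote the simple $\La_2$-modules. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:rigid}, we can choose $Y_j\in\calD$ with $\pi Y_j\cong X_j$.

\begin{lem}\label{lem:E}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $Y(g)$ generate $\calD$.
\item $H^iE=0$ for $0<i<d$, and $H^{\le0}E$ is bounded below in $p$.
\item The powers of $\rad J$ are open homogeneous ideals of $J=H^0\widehat E$, and they tend to zero.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $Z$ be an arbitrary complex of graded modules which is right orthogonal to all $Y(g)[i]$. Consider the cohomological functor
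\[
 P\mapsto\varinjlim_n\Ext^*_A\Bigl(PI^n,\prod_{m\ge0}Z\ox_{\La_1}\Th^m\Bigr).
\]
It kills $\calD_\fd A$, since $NI^n\to N$ is zero in $\calD A$ for $N\in\calD_\fd A$ and $n\gg0$. As in \eqref{eq:laurent}, it vanishes on $X$, which generates $\calC_{\La_1}$. Its value on $A$ contains $H^*Z$, so $Z=0$. Hence the $Y(g)$ generate the compact objects \cite{Neeman}.

(ii) For $i>0$, the space $H^i\widehat E=\Ext^i_\calC(X,X)$ has countable dimension, and it is zero if $i<d$. So $H^iE$ is bounded above in $p$. Now use \eqref{eq:serre} and \eqref{eq:deep}.

(iii) Suppose that $J$ lies in $p\ge-c$. The closed ideal generated by $J_{p\ge m}$ is open and homogeneous, and it lies in $J_{p\ge m-2c}$. For $m>2c$ it lies in $\rad J$. Thus $\rad J$ is open and homogeneous, and its powers tend to zero. By Lemma~\ref{lem:angle} it is a finitely generated right ideal. Its powers are therefore finitely generated, hence closed and of finite codimension.
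\end{proof}

Put $\mathfrak r=H^0E\cap\rad J$. By (iii), a subspace $U$ of a graded left $H^0E$-module is zero if it is bounded below in $p$ and satisfies $U\subseteq\mathfrak rU$. The same holds over graded subalgebras of $H^0E$. We refer to this as Nakayama's lemma.

\subsection{A grading on the second algebra}
Transport the triangles of Lemma~\ref{lem:angle} from $\calC_{\La_2}$ to $\calC_{\La_1}$.

\begin{lem}\label{lem:graded-angle}
Up to isomorphism, these triangles lift to $\calD$, with $Z_j^0=Y_j$, $V_j^r\in\add\{Y(g):g\in G\}$ and $V_j^{d+1}=Y_j(-w)$.
\end{lem}
\begin{proof}
Suppose that $Z_j^{r-1}$ has been lifted. The module covered in Lemma~\ref{lem:angle}(i) is then the completion of a graded $H^0E$-module. It is finitely generated, so it is bounded below and its radical is open and homogeneous. Its projective cover can thus be chosen homogeneous. This lifts the next triangle, by uniqueness of projective covers. In the end $Z_j^{d+1}=0$ and $Z_j^d\cong V_j^{d+1}=Y_j(g_j)$ for some $g_j$.

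Consider functors on $\add\{Y(g)\}$. By Lemma~\ref{lem:E}(ii), the connecting maps embed the simple functor at $Y_j$ in
\[
 \Hom(-,Z_j^1[1])\hookrightarrow\cdots\hookrightarrow\Hom(-,Z_j^d[d])\cong D\Hom(Y_j(g_j+w),-).
\]
Hence $Y_j\cong Y_j(g_j+w)$. As $J/\rad J$ lies in degree zero, $g_j=-w$.
\end{proof}

We may now regard $V_j$ as a complex of graded projective $H^0E$-modules.

\begin{prp}\label{prp:transfer}
There are a $G$-grading on $\La_2$ and a graded surjection $H^0E\to\La_2$, preserving the $e_j$, such that
\begin{equation}\label{eq:split}
 V_j\ox_{H^0E}\La_2\cong\pp S_j\oplus\pp(\bbS_d^{-1}S_j)[1](-w)
\end{equation}
as complexes of graded $\La_2$-modules. Here $S_j$ lies in degree zero, and $\bbS_d$ is formed over $\La_2$.
\end{prp}
\begin{proof}
Choose $l$ with $\rad^l\La_2=0$, and put $\bar J=J/\rad^lJ$. This finite-dimensional algebra has a $G$-grading by Lemma~\ref{lem:E}. It also has the tensor grading of $H^0A_2$, whose degree-zero quotient is $\La_2$. The complexes $\bar V_j=V_j\ox\bar J$ are gradable for both.

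The two gradings define split tori in $\operatorname{Aut}(\bar J)$. They generate a smooth connected affine $k$-group $\mathsf G$, whose $\bar k$-points are products of points of the tori \cite[Proposition 2.2]{Borel}. Each such point fixes the $e_j$ and the isomorphism classes of the $\bar V_j\ox\bar k$. By the Noether--Deuring theorem, $\mathsf G(k)$ fixes the isomorphism classes of the $\bar V_j$.

Maximal split tori of a smooth connected affine $k$-group are conjugate under its $k$-points \cite[Theorem C.2.3]{CGP}. So some $\gamma\in\mathsf G(k)$ conjugates the tensor grading into one compatible with the $G$-grading. The composite $\bar J\xrightarrow{\gamma^{-1}}\bar J\to\La_2$ then has $G$-homogeneous kernel, and it defines the grading of $\La_2$.

By Lemma~\ref{lem:angle}(ii), \eqref{eq:split} holds after forgetting the grading. Both summands are indecomposable, so it holds up to an internal shift of each. The terms in cohomological degrees $0$ and $-d-1$ determine these shifts, by Lemma~\ref{lem:graded-angle}.
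\end{proof}

Since $\La_2$ is connected, we can choose nonzero homogeneous elements of spaces $e_i\La_2e_j$ which form a spanning tree. Shifting the $Y_j$, we arrange that they have degree zero; \eqref{eq:split} remains valid. Let $G_2\subseteq G$ be the subgroup generated by the support of $\La_2$. The $G_2$-grading of $\La_2$ is essential.

\subsection{The support of the endomorphism algebra}
Let $\Ga$ be $\tau_{\le0}E$, or any quasi-isomorphic graded dg subalgebra of it containing the $e_j$. The cohomology of $E/\Ga$ lies in degrees $\ge d$.

\begin{lem}\label{lem:resolution}
There are graded cell modules $\mathsf V_j$ over $\Ga$ such that $\mathsf V_j\ox_\Ga H^0\Ga\cong V_j$, the module $\mathsf V_j\ox_\Ga E$ is acyclic, and $H^*\mathsf V_j=S_j$.
\end{lem}
\begin{proof}
Identify $\calD$ with $\per^GE$. If $Q$ is a graded cell module over $\Ga$ with cells in degrees $\le0$, then $\Hom(Q,\Ga(g))\to\Hom(Q,E(g))$ is bijective in the graded derived category. Starting from $Z_j^{d+1}=0$, we can therefore lift the maps $Z_j^r\to V_j^r$ and their cones $Z_j^{r-1}$ to $\Ga$, one after another. Finally we lift the isomorphism $Z_j^0\to V_j^0$, and let $\mathsf V_j$ be the cone of this lift. This gives the first two properties. The cells of $\mathsf V_j$ lie in degrees $[-d-1,0]$. So $\mathsf V_j\simeq\mathsf V_j\ox_\Ga(E/\Ga)[-1]$ has no negative cohomology, and $H^*\mathsf V_j=H^0V_j=S_j$.
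\end{proof}

\begin{prp}\label{prp:support}
The support of $H^{\le0}E$ lies in $\Sigma=G_2+\bbZ_{\ge0}w$, and that of $H^{>0}E$ lies in $-w-\Sigma$. If the grading of $\La_1$ is essential, then $G=G_2+\bbZ w$.
\end{prp}
\begin{proof}
Suppose that $U=\bigoplus_{g\notin\Sigma}H^i\Ga_g$ is nonzero, with $i$ maximal. By \eqref{eq:split}, the cells of $\mathsf V_j$ are generated in internal degrees $h\in\Sigma$. If $g\notin\Sigma$, then $g-h\notin\Sigma$, and $(\mathsf V_j)_g$ is acyclic. By maximality of $i$, its $i$th cohomology is the degree-$g$ part of the cokernel of
\[
 V_j^1\ox_{H^0\Ga}H^i\Ga\longrightarrow e_jH^i\Ga .
\]
Hence $U\subseteq\mathfrak rU$, contradicting Nakayama's lemma. The second assertion follows from \eqref{eq:serre}.

Consequently the objects $Y(g)$ for different cosets of $G_2+\bbZ w$ generate mutually orthogonal nonzero thick subcategories, and $\calD$ is their direct sum. For an essential grading, all indecomposable graded projective $\La_1$-modules are linked by nonzero morphisms. Then $\calD$ is indecomposable, so there is only one coset.
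\end{proof}

\section{Construction of the graded derived equivalence}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\step1 Apply Section~\ref{sec:transfer} to an essential grading of $\La_1$ of rank $r(\La_1)$. By Proposition~\ref{prp:support},
\[
 r(\La_2)\ge\rank G_2\ge\rank G-1=r(\La_1).
\]
The inverse equivalence gives $r(\La_1)\ge r(\La_2)$. So equality holds throughout, and $G=G_2\oplus\bbZ w$. Define $q:G\to\bbZ$ by $q(G_2)=0$ and $q(w)=1$.

\step2 By Proposition~\ref{prp:support}, we may take $\Ga=(\tau_{\le0}E)_{q\ge0}$ in Lemma~\ref{lem:resolution}. Moreover $\Ga_0:=\Ga_{q=0}$ is quasi-isomorphic to $E_{q=0}$. By \eqref{eq:split}, the cells of $\mathsf V_j$ are generated in $q$-degrees $0$ and $1$. This gives an exact sequence
\begin{equation}\label{eq:LL}
 0\to\mathsf L_j\ox_{\Ga_0}\Ga\to\mathsf V_j\to\mathsf L_j'\ox_{\Ga_0}\Ga(-w)\to0,
\end{equation}
where $\mathsf L_j,\mathsf L_j'$ are $G_2$-graded cell modules over $\Ga_0$ with
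\[
 \mathsf L_j\ox_{\Ga_0}\La_2\cong\pp S_j,\qquad
 \mathsf L_j'\ox_{\Ga_0}\La_2\cong\pp(\bbS_d^{-1}S_j)[1].
\]
The module $\mathsf L_j=(\mathsf V_j)_{q=0}$ has cohomology $S_j$. So $\mathsf L_j\to\mathsf L_j\ox_{\Ga_0}\La_2$ is a quasi-isomorphism. Thus $\mathsf L_j\ox_{\Ga_0}U$ is acyclic for all $j$, where $U=\Cone(\Ga_0\to\La_2)$. As in Proposition~\ref{prp:support}, Nakayama's lemma applied to the top cohomology shows that $U$ is acyclic. Hence $E_{q=0}\simeq\Ga_0\simeq\La_2$.

\step3 It follows that extension of scalars
\[
 \Psi:\Db(\gr^{G_2}\La_2)\simeq\per^{G_2}\Ga_0\longrightarrow\per^GE\simeq\calD
\]
is fully faithful and commutes with the shifts by $G_2$. Tensoring \eqref{eq:LL} with $E$ gives $\Psi(S_j)\cong\Psi(\bbS_d^{-1}S_j)(-w)$. The internal shifts of the $S_j$ generate the source, and so do those of the $\bbS_d^{-1}S_j$. So the image of $\Psi$ is a thick subcategory stable under $(\pm w)$. It contains every $E(g)$, and $\Psi$ is an equivalence.
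\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(a)}$\Rightarrow$\textup{(c)}]
The category $\calC_\La$ is the product of the cluster categories of the blocks of $\La$. These factors are indecomposable, because their generators $T_j$ are indecomposable and linked by nonzero morphisms. We may thus assume that both algebras are connected.

In the preceding proof, coarsen all gradings along $(p,q):G\to\bbZ^2$. Then $\La_1$ is $\bbZ$-graded by $q$, and $\La_2$ is $\bbZ$-graded by $p$. Lemma~\ref{lem:E}(i) and Step~3 do not use that the gradings are essential. They give equivalences
\[
 \Db(\gr\La_2)\simeq\per^{\bbZ^2}E\simeq\Db(\gr\La_1).
\]
The shift by $(1,0)$ corresponds to $(1)$ on the left. On the right, $(0,1)$ corresponds to $(1)$ and $w=(1,1)$ to $\bbS_d^{-1}$. The composite $F$ therefore satisfies $F\circ(1)\cong\bbS_d^{-1}(-1)\circ F$. As equivalences commute with Serre functors,
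\begin{equation}\label{eq:dictionary}
 H^i(\bbS_d^{-n}\La_2)_m\cong H^iE_{(m+n,n)}.
\end{equation}
Now \eqref{eq:P} follows from Lemma~\ref{lem:E}(ii).
\end{proof}

\section{Internal shifts and the converse}\label{sec:converse}
The implication (b)$\Rightarrow$(a) is clear, so the two propositions below complete the proof of Theorem~\ref{thm:main}.

Let $F$ be an equivalence as in (c), without assuming \eqref{eq:P}. Put $Y_j=F(e_j\La_2)$, and form $E$ as in Subsection~\ref{subsec:E}. Use coordinates $(p,q)$ on $G=\bbZ^2$ in which $G_1=\bbZ(0,1)$ and $w=(1,1)$. Then \eqref{eq:perE} and \eqref{eq:dictionary} hold. In particular, $H^{\le0}E=H^*E_{q\ge0}$, and \eqref{eq:P} says that this space is bounded below in $p$.

\begin{prp}
Condition \eqref{eq:P} holds if $\La_2$ is $\tau_d$-finite or quasi-hereditary. In particular, it holds if $d=2$.
\end{prp}
\begin{proof}
In the $\tau_d$-finite case each $H^iE$ is finite dimensional, and \eqref{eq:deep} applies. Algebras of global dimension at most two are quasi-hereditary \cite[Theorem 2]{DR}. So let $\La$ be a quasi-hereditary block of $\La_2$, and put $\alpha=\bbS_d^{-1}(-1)$ on $\Db(\gr\La)$. By \eqref{eq:dictionary}, for each $m$ we have $H^*(\alpha^n\La)_m=0$ for $n\gg0$.

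Choose $c$ such that $\La$ is supported in $[-c,c]$, the functor $\alpha$ moves internal degrees by at most $c$, and graded simples have no extensions of any order when their degrees differ by more than $c$. For $n\gg0$, the object $\alpha^n(e_j\La)$ has no cohomology in internal degrees $[-2c,2c]$. It therefore splits into a positive and a negative part. Being indecomposable, it is entirely positive or entirely negative. The sign is independent of $j$, because $\La$ is connected, and of $n\gg0$, by the choice of $c$. If it is positive, \eqref{eq:P} holds for this block.

Regard $K_0(\gr\La)$ as a free $\bbZ[x^{\pm1}]$-module, of rank $l$ say, with $x$ acting as $(-1)$. The standard and costandard modules are graded and give unitriangular changes of basis. So the matrices expressing the projectives and the injectives in terms of the simples have determinant $1$. Hence $\det\alpha=\pm x^l$, and the matrix expressing the $\alpha^n(e_j\La)$ in terms of the simples has determinant $\pm x^{nl}$. If the sign were negative, its entries would involve only negative powers of $x$, which is impossible.
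\end{proof}

\begin{prp}
If \eqref{eq:P} holds, the canonical enhancements of $\calC_{\La_2}$ and $\calC_{\La_1}$ are quasi-equivalent.
\end{prp}
\begin{proof}
Write $E_n=E_{q=n}$.

\step1 The isomorphism $F\circ(1)\cong(1,0)\circ F$ identifies $H^*E_0$ with the graded algebra $\La_2$. So $\Ga_0=\tau_{\le0}E_0$ maps quasi-isomorphically to $E_0$ and to $\La_2$. The $E(m,0)$ generate $\per^GE$, so $M_{q=0}\Lox_{\Ga_0}E\to M$ is invertible for every $M\in\per^GE$. Thus extension of scalars $\Psi:\Db(\gr\La_2)\to\per^GE$ is an equivalence, and the multiplications
\begin{equation}\label{eq:strong}
 E_m\Lox_{\Ga_0}E_n\longrightarrow E_{m+n}
\end{equation}
are quasi-isomorphisms.

\step2 We identify the bimodule $E_{-1}$ using a trace, as in \cite[Section 1]{Amiot}. For $P\in\calC_{\La_1}$ and $f\in\Ext^d_\calC(P,P)$, put $\tr f=(\partial f)(1_P)$, with $\partial$ as in \eqref{eq:les}. Naturality gives $\tr(fg)=\tr(g[d]f)$ for $f:P\to Q[d]$ in $\calC_{\La_1}$ and $g:Q\to P$ in $\per A$. This identity passes to inverses and composites of such $g$, so it holds for all $g$ in $\calC_{\La_1}$.

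By \eqref{eq:Wn} with $n=1$, the pairing $\tr(fg)$ between $\Hom(Z,\bbS Z')$ and $\Hom(Z',Z)$ is perfect for $Z,Z'\in\calD$. Hence the restriction of $\tr$ to $H^dE_{-w}$ identifies $H^dE_{-1}$ with $(D\La_2)(w)$ as a graded bimodule. By \eqref{eq:serre}, $E_{-1}$ has no other cohomology. By \eqref{eq:strong}, $E_1$ is its inverse. So $E_1$ is isomorphic, in the graded derived category of bimodules, to $\Th_2(-w)$, where $\Th_2$ is the complex $\Th$ for $\La_2$.

Choose a cofibrant graded $\Ga_0$-bimodule mapping quasi-isomorphically to both, and let $\Pi$ be its tensor algebra over $\Ga_0$. We obtain quasi-isomorphisms of $G$-graded dg algebras
\[
 \Pi_2:=T_{\La_2}(\Th_2(-w))\longleftarrow\Pi\longrightarrow E_{q\ge0}.
\]

\step3 Complete with respect to $p$. Each $p$-component of $H^*\Pi_2$ is finite dimensional, and by \eqref{eq:P} it vanishes for $p\ll0$. So the natural map $\widehat\Pi_2\to A_2$ is a quasi-isomorphism. The diagram
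\[
 A_2\xleftarrow{\ \sim\ }\widehat\Pi\longrightarrow\widehat E\xleftarrow{\ \sim\ }\scrC(\pi Y,\pi Y)
\]
defines a quasi-functor $\per A_2\to\calC_{\La_1}$ with $e_jA_2\mapsto\pi Y_j$. By \eqref{eq:strong}, it kills $\La_2\simeq\Cone(\Th_2\ox_{\La_2}A_2\to A_2)$, and hence $\calD_\fd A_2$. It therefore induces a quasi-functor $\Xi:\calC_{\La_2}\to\calC_{\La_1}$ with $\Xi\pi\cong\pi\Psi$ on $\Db(\gr\La_2)$.

Let $T$ be the canonical object of $\calC_{\La_2}$, and consider the map $\Ext^i_\calC(T,T)\to H^i\widehat E$ induced by $\Xi$. For $i\le0$ it is the isomorphism $H^i\widehat\Pi\to H^i\widehat E$. For $i>0$, its source is $\bigoplus_{n>0}\Hom(\Th_2^n,\La_2[i])$ by \eqref{eq:laurent}. Its target is $\bigoplus_{n>0}H^iE_{-n}$, since $H^iE$ is bounded above in $p$ by \eqref{eq:serre} and \eqref{eq:P}. The map is bijective on each summand, because $\Psi$ is fully faithful. Thus $\Xi$ is fully faithful. Its image contains $\pi Z$ for all $Z\in\calD$, and hence all cell modules. So $\Xi$ is a quasi-equivalence.
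\end{proof}

\end{document}
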